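\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\title{The Nodes of Rational Quadrature Formulas: \\ A Short Proof of Their Asymptotic Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Van Assche and Vanherwegen on the asymptotic distribution of the nodes of Gaussian and orthogonal quadrature for the functions $1/(1+t_kx)$. The weight function is only assumed to be integrable and positive almost everywhere, and the poles may approach the endpoints of $[-1,1]$ at any rate. The proof uses one trial polynomial, the Fourier series of $\log|1-e^{i\theta}|$ and the Cauchy--Schwarz inequality. It needs no potential theory and no earlier result on zero distributions. It also removes the side conditions on the distribution of the parameters and gives an error bound which is uniform in the poles.
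\end{abstract}

\maketitle

\section{Introduction}

Let $w$ be integrable and positive almost everywhere on $[-1,1]$, and consider a quadrature formula
\begin{equation}\label{quad}
\int_{-1}^1 f(x)w(x)\,dx\approx\sum_{k=1}^n\beta_kf(x_k).
\end{equation}
For integrands with singularities near the interval it is natural to ask that \eqref{quad} be exact for some of the rational functions
\begin{equation}\label{basis}
\frac1{1+t_1x},\ \frac1{1+t_2x},\ \frac1{1+t_3x},\ \ldots,
\end{equation}
where the $t_j$ are distinct points of $(-1,1)$. Van Assche and Vanherwegen \cite{VV} studied two choices of nodes. In \emph{Gaussian quadrature} the formula is exact for the first $2n$ functions \eqref{basis}. In \emph{orthogonal quadrature} the nodes are the zeros of $r_{n+1}$, the $(n+1)$st function produced from \eqref{basis} by the Gram--Schmidt process in $L_2(w)$. Their main asymptotic result \cite[Theorem 2]{VV} says that if the parameters $t_j$ have a limit distribution, then both sets of nodes have one and the same explicit limit distribution. We give a new and self-contained proof of this result.

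\subsection{Potential theory}
In both cases the nodes are the zeros of a polynomial which is orthogonal for a weight depending on $n$. The proof in \cite{VV} applies the theorem of Gonchar and Rakhmanov \cite{GR} to this weight and then solves the resulting equilibrium problem by balayage. If a positive fraction of the parameters tends to $\pm1$, the external field is unbounded from below. The theorem of \cite{GR} then does not apply as stated, and \cite{VV} appeals to an inspection of its proof.

Later work on such zero distributions also uses logarithmic potentials. See Stahl and Totik \cite[Chapter 3 and \S6.1]{ST}, Baratchart, K\"ustner and Totik \cite{BKT}, who argue directly from the orthogonality relations, and Eichinger, Luki\'c and Young \cite{ELY}, who treat periodically repeated poles. These works cover classes of measures which are not considered here. Another route is through strong asymptotics, for which we refer to Denisov and Yattselev \cite[\S2]{DY} and the papers cited there. It requires Szeg\H{o}'s condition on $w$ and a restriction on how fast the poles approach the interval.

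\subsection{Power sums}
When all poles are at infinity, the result reduces to the arcsine law of Erd\H{o}s and Tur\'an \cite{ET40}. Our proof is closest to the circle of ideas around their equidistribution theorem \cite{ET50}. If a monic polynomial $P$ has its zeros on the unit circle, then the power sums of the zeros are essentially the Fourier coefficients of $\log|P|$, and so they are controlled by $\int\log^+|P|$. The use of $\log^+$ is due to Mignotte \cite{Mi}, and we take the inequality in the form given by Soundararajan \cite[\S4]{So}. Our trial polynomial is the classical one of Bernstein and Szeg\H{o} \cite[\S2.6]{Sz}.

What we add is to apply this inequality to a rational function $F$, with zeros at the nodes and poles given by the parameters, and to observe that $\|\log F\|_2\le 4n$ wherever these zeros and poles may be. This one bound takes care of the set where $w$ is small, and it makes a separate treatment of the endpoints unnecessary.

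\section{Reduction to orthogonal polynomials}

We first identify the nodes. The result is \cite[Theorem 1]{VV}; the Gaussian case goes back to L\'opez and Ill\'an \cite{LI}, and Gautschi \cite{Ga} has a more general version. We include the proof, which uses only two textbook facts \cite[Theorems 3.3.1 and 3.4.1]{Sz}. The orthogonal polynomial of degree $n$ for a weight $W$ on $[-1,1]$ has $n$ simple zeros $x_k\in(-1,1)$, and there are numbers $\lambda_k$ (the Christoffel numbers) such that
\begin{equation}\label{GJ}
\int_{-1}^1 q(x)W(x)\,dx=\sum_{k=1}^n\lambda_kq(x_k),\qquad \deg q\le 2n-1.
\end{equation}
Put $\pi_N(x)=\prod_{j=1}^N(1+t_jx)$.

\begin{theorem}\label{red}
Let $Q_n=\pi_{2n}$ for Gaussian quadrature and $Q_n=\pi_n\pi_{n+1}$ for orthogonal quadrature. Then the nodes $x_1,\ldots,x_n$ are the zeros of the orthogonal polynomial of degree $n$ for the weight $W=w/Q_n$. With $\beta_k=\lambda_kQ_n(x_k)$, formula \eqref{quad} is exact for
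\begin{enumerate}
\item the first $2n$ functions \eqref{basis} in the Gaussian case;
\item the first $n+1$ functions \eqref{basis} in the orthogonal case, if $t_1=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first $N$ functions \eqref{basis} are linearly independent and lie in the $N$-dimensional space $V_N=\{q/\pi_N:\deg q<N\}$, so they span it.

Suppose that \eqref{quad} is exact on $V_{2n}$, and let $p(x)=\prod_k(x-x_k)$. Taking $f=pq/\pi_{2n}$ with $\deg q<n$ gives $\int pq\,W\,dx=0$, which identifies the Gaussian nodes. In the orthogonal case $r_{n+1}=p/\pi_{n+1}$ with $p\ne0$ and $\deg p\le n$. Orthogonality of $r_{n+1}$ to $V_n$ again means that $\int pq\,W\,dx=0$ for $\deg q<n$, so $p$ is the orthogonal polynomial of degree $n$.

For (1) and (2), take $q(x)=Q_n(x)/(1+t_jx)$ in \eqref{GJ}. In both cases this is a polynomial of degree at most $2n-1$.
\end{proof}

\section{Asymptotic distribution of the nodes}

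\begin{theorem}\label{main}
Suppose that $\frac1n\sum_{j=1}^n\delta_{t_j}$ converges weakly to a measure $\nu$ on $[-1,1]$. Let $x_1,\ldots,x_n$ be the nodes of the $n$-point Gaussian or orthogonal quadrature formula. Then $\frac1n\sum_{k=1}^n\delta_{x_k}$ converges weakly to
\begin{equation}\label{mu}
\mu=\nu(\{-1\})\,\delta_1+\nu(\{1\})\,\delta_{-1}
+\left(\int_{(-1,1)}\frac{\sqrt{1-t^2}}{1+tx}\,d\nu(t)\right)\frac{dx}{\pi\sqrt{1-x^2}}.
\end{equation}
\end{theorem}

\begin{proof}
Write $x=\cos\theta$, $T_m(x)=\cos m\theta$, and let $d\sigma=d\theta/\pi$ on $[0,\pi]$. The function
\[
a(t)=\frac{-t}{1+\sqrt{1-t^2}}
\]
is a homeomorphism of $[-1,1]$ onto itself, with $a(\pm1)=\mp1$. For $|t|<1$ and $a=a(t)$ we have $t=-2a/(1+a^2)$, so that
\begin{equation}\label{poisson}
1+tx=\frac{|1-ae^{i\theta}|^2}{1+a^2},\qquad
\frac{\sqrt{1-t^2}}{1+tx}=1+2\sum_{m=1}^\infty a^m\cos m\theta .
\end{equation}
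The second identity, together with $T_m(\mp1)=a(\pm1)^m$, gives $\int T_m\,d\mu=\int a(t)^m\,d\nu(t)$ for $m\ge0$. By the Weierstrass approximation theorem it is therefore enough to prove that
\begin{equation}\label{goal}
\lim_{n\to\infty}\frac1n\sum_{k=1}^nT_m(x_k)=\int a(t)^m\,d\nu(t),\qquad m\ge1.
\end{equation}

We move the factors of $Q_n$ containing $t_1$ into the weight. The nodes are then the zeros of the orthogonal polynomial of degree $n$ for
\[
\frac{u(x)}{\prod_{j=1}^{2n-1}(1+\tau_jx)},
\]
where
\begin{align*}
u&=\frac{w}{1+t_1x}, &(\tau_j)&=(t_2,\ldots,t_{2n}) &&\text{(Gaussian)},\\
u&=\frac{w}{(1+t_1x)^2}, &(\tau_j)&=(t_2,\ldots,t_n,t_2,\ldots,t_{n+1}) &&\text{(orthogonal)}.
\end{align*}
In both cases $u$ is independent of $n$, integrable, and positive almost everywhere. Put $a_j=a(\tau_j)$ and
\[
s_m=2\sum_{k=1}^nT_m(x_k)-\sum_{j=1}^{2n-1}a_j^m .
\]
By hypothesis $\frac1{2n}\sum_ja_j^m\to\int a(t)^m\,d\nu(t)$, so \eqref{goal} says that $s_m=o(n)$ for each fixed $m$. We prove this by means of the functions
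\[
P(x)=\prod_{k=1}^n2(x-x_k),\qquad D(z)=\prod_{j=1}^{2n-1}(1-a_jz),\qquad
F(\theta)=\frac{|P(\cos\theta)|}{|D(e^{i\theta})|}.
\]

\medskip\noindent\textbf{Step 1: a bound for $F$.}
Write $D(z)=\sum_{j=0}^{2n-1}d_jz^j$, where the $d_j$ are real and $d_0=1$, and let
\[
R(x)=2\operatorname{Re}\bigl(e^{-in\theta}D(e^{i\theta})\bigr)=2\sum_{j=0}^{2n-1}d_jT_{|n-j|}(x).
\]
Then $|R|\le2|D|$. Only the term $j=0$ has degree $n$, so $R$ has the same leading term $2^nx^n$ as $P$. By \eqref{poisson}, $P$ is orthogonal to polynomials of lower degree for the weight $u/|D|^2$, and in particular to $R-P$. Hence
\[
\int_{-1}^1\frac{P^2}{|D|^2}\,u\,dx\le\int_{-1}^1\frac{R^2}{|D|^2}\,u\,dx\le4M,
\qquad M=\int_{-1}^1u\,dx .
\]
In terms of $v(\theta)=\pi u(\cos\theta)\sin\theta$, which is positive almost everywhere, this reads
\begin{equation}\label{size}
\int F^2v\,d\sigma\le4M.
\end{equation}

\medskip\noindent\textbf{Step 2: the Fourier series of $\log F$.}
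For $|\zeta|\le1$ we have the classical expansion
\[
\log|1-\zeta e^{i\theta}|=-\sum_{m=1}^\infty\frac{\operatorname{Re}(\zeta^me^{im\theta})}{m},
\]
with convergence in $L_2$. Since $2|\cos\theta-\cos\phi|=|1-e^{i\phi}e^{i\theta}|\,|1-e^{-i\phi}e^{i\theta}|$, we can apply it to every factor of $F$, and we find
\begin{equation}\label{fourier}
\log F(\theta)=-\sum_{m=1}^\infty\frac{s_m}{m}\cos m\theta .
\end{equation}
Trivially $|s_m|\le4n$, so Parseval's identity gives
\begin{equation}\label{L2}
\int(\log F)^2\,d\sigma=\frac12\sum_{m=1}^\infty\frac{s_m^2}{m^2}\le\frac{4\pi^2}{3}n^2\le(4n)^2 .
\end{equation}
The series \eqref{fourier} has no constant term, so the positive and negative parts of $\log F$ have equal integrals. With $\log^+=\max(\log,0)$ it follows that
\begin{equation}\label{coef}
\frac{|s_m|}{2m}=\left|\int\log F(\theta)\cos m\theta\,d\sigma\right|
\le\int|\log F|\,d\sigma=2\int\log^+F\,d\sigma .
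\end{equation}

\medskip\noindent\textbf{Step 3: conclusion.}
Let $\delta>0$. On the set where $v\ge\delta$ we use $\log^+F\le F^2v/\delta$ and \eqref{size}. On the set where $v<\delta$ we use the Cauchy--Schwarz inequality and \eqref{L2}. This gives
\[
\int\log^+F\,d\sigma\le\frac{4M}{\delta}+4n\sqrt{\sigma\{v<\delta\}},
\]
and so, by \eqref{coef},
\begin{equation}\label{final}
\frac{|s_m|}{2n}\le8m\left(\frac{M}{n\delta}+\sqrt{\sigma\{v<\delta\}}\right).
\end{equation}
Take $\delta=n^{-1/2}$. Since $v>0$ almost everywhere, the right-hand side tends to zero as $n\to\infty$, and \eqref{goal} follows.
\end{proof}

To compare with the statement in \cite{VV}, write
\[
\nu=p\delta_{-1}+q\delta_1+r\delta_0+(1-p-q-r)\nu_0,
\]
where $\nu_0$ is a probability measure without mass at $\pm1$. (This is implicit in \cite{VV}, since otherwise the measure $\mu_b$ below has mass less than one.) Then \eqref{mu} becomes
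\[
\mu=p\delta_1+q\delta_{-1}+r\mu_0+(1-p-q-r)\mu_b,
\]
where $\mu_0$ is the arcsine measure and $\mu_b$ has the density
\[
\frac1{\pi\sqrt{1-x^2}}\int_{-1}^1\frac{\sqrt{1-t^2}}{1+tx}\,d\nu_0(t).
\]
These are formulas (2.8) and (2.9) of \cite{VV}. The assumptions made there that $p,q,r>0$ and that $\int\log|t|\,d\nu_0(t)$ is finite are not needed.

\section{Generalizations}

Steps 1--3 use nothing about the $\tau_j$ except that they lie in $(-1,1)$. They may be repeated, as for the multiple poles of \cite[\S5]{VV}, and they may be chosen anew for each $n$. The measure may also have a singular part.

\begin{theorem}\label{gen}
Let $\alpha$ be a positive measure on $[-1,1]$ of finite mass $M$, whose absolutely continuous part has a density $u>0$ almost everywhere, and put $v(\theta)=\pi u(\cos\theta)\sin\theta$. For arbitrary $\tau_1,\ldots,\tau_{2n-1}\in(-1,1)$, let $x_1,\ldots,x_n$ be the zeros of the orthogonal polynomial of degree $n$ for $d\alpha(x)/\prod_j(1+\tau_jx)$, and set
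\[
\Delta_m=\left|\frac1n\sum_{k=1}^nT_m(x_k)-\frac1{2n}\sum_{j=1}^{2n-1}a(\tau_j)^m\right|,\qquad m\ge1.
\]
\begin{enumerate}
\item We always have $\Delta_m\le8m\Bigl(Mn^{-1/2}+\sqrt{\sigma\{v<n^{-1/2}\}}\Bigr)$.
\item If Szeg\H{o}'s condition $L=\int\log^+(1/v)\,d\sigma<\infty$ holds, then $\Delta_m\le(4M+L)\,m/n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Step 1 with $d\alpha$ in place of $u\,dx$ gives $\int P^2|D|^{-2}\,d\alpha\le4M$, and dropping the singular part gives \eqref{size}. Steps 2 and 3 are unchanged. Since $\Delta_m=|s_m|/(2n)$, assertion (1) is \eqref{final} with $\delta=n^{-1/2}$. For (2), integrate the inequality
\[
2\log^+F\le\log^+(F^2v)+\log^+(1/v)\le F^2v+\log^+(1/v)
\]
and use \eqref{size} and \eqref{coef}.
\end{proof}

Theorem \ref{main} also has a converse. Suppose that the nodes of either quadrature formula have a limit distribution. By Theorem \ref{gen}\,(1) the averages $\frac1n\sum_{j=1}^na(t_j)^m$ then converge for every $m$. Polynomials in $a(t)$ are dense in $C[-1,1]$, so the parameters have a limit distribution as well.

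\end{document}
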